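# Short proofs of error control and minimax optimality in multi-stream change detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dandapanthula and Ramdas proved that the e-d-BH and e-d-Bonferroni procedures control error over patience. They also proved that, for Gaussian changes, both procedures have first-order minimax delay among all rules with that control. We reprove both theorems at full strength. For error control, we compress the known argument to one counting inequality covering both procedures. For optimality, we give a different and substantially simpler proof. A single integrable random variable traps the log-likelihood ratios between two lines. The lower line gives the upper bound on delay, and the upper line, with Jensen's inequality, gives the lower bound.

## 1. The theorems

We observe $K$ streams $(X_t^k)_{t\ge1}$, with joint filtration $(\mathcal F_t)$. Stream $k$ changes at time $\xi_k\in\{1,2,\dots,\infty\}$. A *rule* is an adapted sequence of sets $R_t\subseteq[K]$ of declared streams. Write
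$$N_t=|R_t|,\qquad V_t=|\{k\in R_t:t<\xi_k\}|.$$
Throughout, $\tau\ge1$ is a stopping time with finite mean, and $\tau_k=\tau\wedge(\xi_k-1)$. The error criteria are
$$\mathrm{FDR}_\tau=\mathbb E\frac{V_\tau}{N_\tau\vee1},\qquad \mathrm{PFER}_\tau=\mathbb EV_\tau,\qquad \mathrm{FWER}_\tau=\mathbb P(V_\tau\ge1).$$
For each criterion, the *error over patience* (EOP) is the supremum of the error divided by $\mathbb E\tau$, over all changepoints, all laws in the model and all $\tau$.

Each stream has a *detector*, a nonnegative adapted process $M^k$ with $M_0^k=0$. The detectors are *valid* if, under every law in the model,
$$\mathbb EM^k_{\tau_k}\le\mathbb E\tau_k\qquad\text{for all }k\text{ and }\tau.\tag{1}$$
There are two procedures.

- **e-d-BH** at level $\alpha\in(0,1)$ finds the largest $j$ such that the $j$-th largest detector value is at least $K/(\alpha j)$. It declares the $j$ streams with the largest values, or none if there is no such $j$.
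- **e-d-Bonferroni** at level $\beta>0$ declares the streams with $M_t^k\ge K/\beta$.

**Theorem A (error control; [1, Theorem 3.1]).** *For valid detectors, under arbitrary dependence, e-d-BH and e-d-Bonferroni respectively satisfy*
$$\mathrm{FDR}_\tau\le\frac\alpha K\sum_{k=1}^K\mathbb E\tau_k,\qquad \mathrm{PFER}_\tau\le\frac\beta K\sum_{k=1}^K\mathbb E\tau_k.$$
*In particular, e-d-BH has FDR EOP at most $\alpha$, and e-d-Bonferroni has PFER EOP and FWER EOP at most $\beta$.*

In the *Gaussian model*, all observations are independent. They are $\mathcal N(0,1)$ before the change and $\mathcal N(\mu,1)$ from the change onwards, where $\mu>0$. Put
$$I=\mu^2/2,\qquad L_t^k=e^{\mu X_t^k-I}.$$
The Shiryaev–Roberts (SR) and CUSUM detectors are, respectively,
$$M_t^k=(M_{t-1}^k+1)L_t^k\qquad\text{and}\qquad M_t^k=(M_{t-1}^k\vee1)L_t^k.$$

Let $\mathbb P_{S,\nu}$ be the law under which the streams in $S$ change at time $\nu$ and the others never change. For $1\le r\le m\le K$ and $|S|=m$, define the delay and its worst-case conditional mean by
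$$D=\inf\{n\ge1:|R_{\nu+n-1}\cap S|\ge r\},$$
$$\mathcal D(R)=\sup_{|S|=m}\ \sup_{\nu\ge1}\ \operatorname{ess\,sup}\ \mathbb E_{S,\nu}[D\mid\mathcal F_{\nu-1}].$$
Let $\mathcal A_\alpha$ be the class of all rules with FDR EOP at most $\alpha$ in this model.

**Theorem B (optimality; [1, Theorem 4.2]).** *Fix $K,m,r,\mu$. As $\alpha\downarrow0$,*
$$\inf_{R\in\mathcal A_\alpha}\mathcal D(R)\sim\frac{\log(1/\alpha)}{I}.$$
*Both e-d-BH at level $\alpha$ and e-d-Bonferroni at level $\beta=\alpha$, with SR or CUSUM detectors, belong to $\mathcal A_\alpha$ and attain this asymptotic value.*

## 2. Previous proofs and what is new

**Theorem A.** This is the result that [1] calls its main theorem. The simplest previous proof I know is [1, Appendix B.2]. It adapts the e-BH argument of Wang and Ramdas [2, Proposition 2], which rests on the self-consistency condition of Blanchard and Roquain [3]. See [4] for an elementary exposition and [5] for stopped e-processes. The proof bounds each false declaration by a detector value, passes to the detectors frozen before their changepoints, and then repeats the argument for Bonferroni.

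Section 3 freezes the detectors first and treats both procedures with one inequality. This gain is small: it is a compression of the known argument, and I did not find a conceptually different proof that is shorter. Section 5.2 shows that the underlying counting inequality is itself a special case of the theorem.

**Theorem B.** The substantial simplification is here. The only previous proof I know is [1, Appendices C.1, C.3 and C.4]. Its lower bound follows the standard truncated change-of-measure method of Lai [7] for Lorden's problem [6]. The two proofs compare as follows.

| | Proof in [1] | Proof here |
|---|---|---|
| Fluctuations | Separate Gaussian probability estimates for the two bounds | One moment computation for both |
| Upper bound | Count failing streams by Markov's inequality, tune a block length, restart on independent blocks, sum a geometric series | Solve one linear inequality pathwise |
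| Lower bound | Introduce a stopping time for each stream, truncate the likelihood ratio, count early declarations, tune a horizon and a cutoff, convert a probability bound to a mean bound | Change measure at deterministic times and apply Jensen's inequality |

The new proof also gives more. It uses the error constraint only at deterministic times, so the lower bound holds for a larger class of rules. It also yields an explicit $O(\sqrt{\log(1/\alpha)})$ remainder (Section 5.1).

The individual ingredients are known. Two come from [1]: comparing with the law in which one change is removed, and bounding a detector below by the likelihood product started at the change. Combining a change of measure with Jensen's inequality goes back to Wald [8]. The excess of a random walk over a line was studied by Chow and Lai [9]. The contribution here is to derive both halves of Theorem B from one such excess variable. No result of [1] is assumed.

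## 3. Proof of Theorem A

Every stream declared at time $\tau$ has $M_\tau^k\ge c$, where $c=K/(\alpha(N_\tau\vee1))$ for e-d-BH and $c=K/\beta$ for e-d-Bonferroni. If the declaration is false, then $\tau_k=\tau$. So at least $V_\tau$ of the nonnegative numbers $M^k_{\tau_k}$ are at least $c$, and
$$cV_\tau\le\sum_{k=1}^K M^k_{\tau_k}.\tag{2}$$
Taking expectations and using (1) gives both bounds. The EOP statements follow from $\tau_k\le\tau$ and $\mathrm{FWER}_\tau\le\mathrm{PFER}_\tau$. $\square$

## 4. Proof of Theorem B

We first make the standard check that the procedures belong to $\mathcal A_\alpha$. Both detectors satisfy $\mathbb E[M_t^k\mid\mathcal F_{t-1}]\le M_{t-1}^k+1$ for $t<\xi_k$. Hence $M_t^k-t$, stopped at $\xi_k-1$, is a supermartingale. Optional stopping gives $\mathbb EM^k_{\tau_k\wedge n}\le\mathbb E\tau_k$, and Fatou's lemma gives (1). Membership follows from Theorem A and $\mathrm{FDR}_\tau\le\mathrm{PFER}_\tau$.

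### Step 1. Trap the log-likelihood ratios between two lines

Fix $\varepsilon\in(0,I)$ and work under $\mathbb P_{S,\nu}$. For $k\in S$, let
$$Z_n^k=\sum_{t=\nu}^{\nu+n-1}\log L_t^k\sim\mathcal N(nI,n\mu^2),$$
and put
$$W=\sum_{k\in S}\sum_{n\ge1}\frac{(Z_n^k-nI)^6}{(\varepsilon n)^5}.$$
The variable $W$ is independent of $\mathcal F_{\nu-1}$. Its mean
$$w=15\,m\,\mu^6\varepsilon^{-5}\sum_{n\ge1}n^{-2}$$
is finite and does not depend on $S$, $\nu$ or $\alpha$. Since $|x|\le u+x^6/u^5$ for every $u>0$, taking $u=\varepsilon n$ gives
$$(I-\varepsilon)n-W\ \le\ Z_n^k\ \le\ (I+\varepsilon)n+W\qquad(k\in S,\ n\ge1).\tag{3}$$

### Step 2. The lower line bounds the delay of the procedures

Both recursions give $M^k_{\nu+n-1}\ge e^{Z_n^k}$. By (3), every changed stream therefore has detector value at least $K/\alpha$ as soon as
$$(I-\varepsilon)n-W\ge\log(K/\alpha).$$
Both procedures declare every stream with such a value. (For e-d-BH, note that $K/\alpha\ge K/(\alpha j)$ at every rank $j$.) Thus
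$$D\le1+\frac{\log(K/\alpha)+W}{I-\varepsilon}.$$
Conditioning on $\mathcal F_{\nu-1}$ shows that each procedure satisfies
$$\mathcal D(R)\le1+\frac{\log(1/\alpha)+\log K+w}{I-\varepsilon}.\tag{4}$$

### Step 3. The upper line bounds the delay of every rule

Let $R\in\mathcal A_\alpha$, and work under $\mathbb P_{S,1}$ for any $S$ of size $m$. Since $\mathcal D(R)\ge\mathbb ED$, we may assume $\mathbb ED<\infty$.

For $k\in S$, the law $Q_k=\mathbb P_{S\setminus\{k\},1}$ has density $e^{-Z_n^k}$ with respect to $\mathbb P_{S,1}$ on $\mathcal F_n$. Under $Q_k$, declaring $k$ makes the false discovery proportion at least $1/K$. The EOP constraint at the constant time $n$ therefore gives
$$\mathbb E\big[e^{-Z_n^k}\mathbf 1_{\{k\in R_n\}}\big]=Q_k(k\in R_n)\le K\alpha n.\tag{5}$$

At time $D$, some $k\in S$ is declared. By (3),
$$e^{-W-(I+2\varepsilon)D}\le\sum_{k\in S}\sum_{n\ge1}e^{-\varepsilon n}\,e^{-Z_n^k}\mathbf 1_{\{k\in R_n\}},$$
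because the term with that $k$ and $n=D$ is already at least the left side. Take expectations, using Jensen's inequality on the left and (5) on the right:
$$e^{-w-(I+2\varepsilon)\mathbb ED}\le mK\alpha\sum_{n\ge1}ne^{-\varepsilon n}=\frac{mK\alpha}{4\sinh^2(\varepsilon/2)}\le\frac{mK\alpha}{\varepsilon^2}.$$
Taking logarithms,
$$\mathcal D(R)\ge\frac{\log(1/\alpha)-\log(mK/\varepsilon^2)-w}{I+2\varepsilon}.\tag{6}$$

Divide (4) and (6) by $\log(1/\alpha)$, let $\alpha\downarrow0$, and then let $\varepsilon\downarrow0$. $\square$

## 5. Complements

Nothing in this section is needed for Theorems A and B.

### 5.1 An explicit remainder under a weaker constraint

Let $\mathcal B_\alpha\supseteq\mathcal A_\alpha$ be the class of rules with $\mathrm{FDR}_n\le\alpha n$ at every deterministic time $n$, for every choice of changepoints in the Gaussian model.

**Corollary.** *Put $\ell=\log(1/\alpha)$ and $a=1+\log(2K)$, and suppose $\ell\ge4a$. Let $R^*$ be any of the four procedures in Theorem B. Then*
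$$\frac{\ell-5\sqrt{a\ell}-2\log^+(1/I)}{I}\ \le\ \inf_{R\in\mathcal B_\alpha}\mathcal D(R)\ \le\ \mathcal D(R^*)\ \le\ 1+\frac{\ell+5\sqrt{a\ell}}{I}.$$
*In particular, for fixed $\mu$, Theorem B remains true when $K,m,r$ vary with $\alpha$, provided $\log K=o(\log(1/\alpha))$.*

*Proof.* Step 3 used the error constraint only in (5), so it applies to $\mathcal B_\alpha$. Steps 2 and 3 also work with any nonnegative $W$ that satisfies (3), is independent of $\mathcal F_{\nu-1}$, and has mean at most $w$. With $Z_0^k=0$, take
$$W=\max_{k\in S}\,\sup_{n\ge0}\big(|Z_n^k-nI|-\varepsilon n\big).$$

Set $\theta=\sqrt{a/\ell}\le1/2$, $\varepsilon=\theta I$, and $s=\sqrt{a\ell}=\theta\ell=a/\theta$. Each of the $2m$ processes
$$\exp\{\pm\theta(Z_n^k-nI)-\theta\varepsilon n\}$$
is a nonnegative martingale starting at one. Ville's inequality says that such a martingale ever reaches a level $y$ with probability at most $1/y$. Hence $\mathbb P(W>x)\le\min\{1,2me^{-\theta x}\}$. Integrating gives $\mathbb EW\le(1+\log(2m))/\theta\le s$, so we may take $w=s$.

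Since $\log K\le a\le s/2$, inequality (4) gives
$$I\,(\mathcal D(R^*)-1)\le\frac{\ell+3s/2}{1-\theta}=\ell+\frac{5s/2}{1-\theta}\le\ell+5s.$$
Since $\log(mK)\le s$ and $2\log(1/\theta)\le1/\theta\le s$, inequality (6) gives, for every $R\in\mathcal B_\alpha$,
$$I\,\mathcal D(R)\ge\frac{\ell-3s-2\log^+(1/I)}{1+2\theta}\ge\ell-5s-2\log^+(1/I).\qquad\square$$

### 5.2 Theorem A contains its counting inequality

For e-d-BH, the deterministic content of (2) is the following. If $R$ is the set selected from a vector $x\in[0,\infty)^K$, and $H\subseteq[K]$, then
$$\frac{|R\cap H|}{|R|\vee1}\le\frac\alpha K\sum_{k\in H}x_k.\tag{7}$$
Conversely, (7) is a special case of Theorem A.

If $x$ vanishes on $H$, both sides are zero. Otherwise, replacing $(x,\alpha)$ by $(\lambda x,\alpha/\lambda)$ with $\lambda\ge1$ changes neither side. We may therefore assume that the average $\bar x$ of $x$ over $H$ is at least one.

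With probability $1/\bar x$, let $U$ be $x$ with its coordinates in $H$ uniformly permuted. Otherwise let $U=0$. Set $X_t^k=M_t^k=U_k$ for $t\ge1$, with $\xi_k=\infty$ for $k\in H$ and $\xi_k=1$ for $k\notin H$. These detectors are valid, because $\mathbb EU_k=1$ on $H$ and $\tau_k=0$ off $H$.

The BH rule never separates tied values, so the permutation leaves $|R|$ and $|R\cap H|$ unchanged. Theorem A at $\tau=1$ now reads
$$\frac1{\bar x}\cdot\frac{|R\cap H|}{|R|\vee1}\le\frac{\alpha|H|}{K},$$
which is (7). Thus every proof of Theorem A also establishes (7), and Section 3 adds only one expectation to that inequality.
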